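\documentclass[12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\Kl}{\mathcal K}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\I}{[0,1]}
\newcommand{\eps}{\epsilon}
\newcommand{\emb}[2]{{}^{\mathbf #1}{\mathbf #2}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{intuition}{Intuition}

\title{Amenability and metric Ramsey theory with a single coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Kai}, Kaïchouh proves that the automorphism group of a metric Fraïssé limit is amenable exactly when the corresponding class has the metric convex Ramsey property. We give a short proof of this theorem. To obtain amenability, we apply the Ramsey property only once, to a coloring which is the truncated distance to a set. The same argument yields Moore's criterion with two colors and error $1/2$.
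\end{abstract}

\maketitle

\section*{Introduction}

Several fixed point properties of automorphism groups are known to be Ramsey properties in disguise. The first instance is due to Kechris, Pestov and Todor\v{c}evi\'{c} (\cite{KPT}), who treated extreme amenability for closed subgroups of $S_\infty$; Melleray and Tsankov (\cite{MT}) carried their work over to metric structures. For amenability, copies of a structure have to be replaced with convex combinations of copies. This was discovered by Moore (\cite[theorem 7.1]{Moo}) and by Tsankov for classical structures. The metric case is the following theorem, of which we give a simpler proof.

\begin{thm}[Kaïchouh, \cite{Kai}]\label{intro}
The automorphism group of the limit of a metric Fraïssé class $\Kl$ is amenable if and only if $\Kl$ has the metric convex Ramsey property.
\end{thm}

The difficult direction goes from the Ramsey property to amenability. The former deals with one coloring at a time, whereas an invariant measure must handle all continuous functions together. Kaïchouh bridges this gap by stabilizing $N$ colorings at once, using a tower of $N$ Ramsey structures and a downward induction. She then transfers the result to the group, approximates uniformly continuous functions by Lipschitz ones, and takes a limit of almost invariant measures. Moore's proof contains the same induction, as well as a second one which reduces the error from $1/2$ to $\eps$.

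Schneider and Thom (\cite{ST1}) adapted Moore's scheme to arbitrary topological groups and recovered Kaïchouh's results from it. In \cite[section 3]{ST2}, they give a concise form of the first induction, as a convolution of means. Criteria for amenability involving one function at a time in fact go back to Mitchell (\cite{Mit}) and to Granirer and Lau (\cite{GL}). For other treatments of classical structures, see \cite{NVT} and \cite{KP}.

Our proof needs neither induction, no Lipschitz approximation and no limit of almost invariant measures. Given an action on a compact space, we take a \emph{minimal} closed convex invariant set of probability measures. If it is not a single point, then finitely many translates of a continuous function take a nearly minimal and a nearly maximal value at every one of its points. From this we write down one coloring for which the Ramsey property fails. The failure is so strong that we get more than theorem \ref{intro}: it suffices to consider the colorings $\min(r,\operatorname{dist}(\cdot,S))$ and the error $r/2$. For classical structures, this is Moore's two-color criterion. A two-color criterion for topological groups, phrased in terms of matchings, appears in \cite{ST1}.

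Minimal convex invariant sets are the \emph{irreducible affine flows} of Furstenberg and Glasner (see \cite{Gla}), and lemma \ref{halfspace} below is the convex version of a standard fact about minimal flows. In a similar spirit, Kennedy, Raum and Salomon (\cite{KRS}) use the associated strongly proximal flows to characterize the amenability of a discrete group in terms of its subsets. Our contribution is the direct passage from such a set to a bad coloring. For the easier direction, we keep the averaging argument of Moore and Kaïchouh and finish with a finite subcover.

\section{The metric convex Ramsey property}

Our setting is that of \cite{Kai}. We fix a metric Fraïssé class $\Kl$ in a relational continuous language, and we write $\K$ for its limit and $G$ for the automorphism group of $\K$.

\begin{df}
Let $\A$ and $\B$ be in $\Kl$, and let $\M$ be either $\K$ or a member of $\Kl$.
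\begin{itemize}
\item The embeddings of $\A$ into $\M$ form a metric space $\emb{A}{M}$, with distance
$$\rho_\A(\alpha,\alpha') = \max_{a \in A} d(\alpha(a),\alpha'(a)).$$
Its \textbf{colorings} are the $1$-Lipschitz maps $\emb{A}{M} \to \I$.
\item We write $\langle \emb{B}{M} \rangle$ for the set of probability measures on $\emb{B}{M}$ with finite support.
\item For a coloring $\kappa$ of $\emb{A}{M}$ and $\nu = \sum_i \lambda_i \delta_{\beta_i}$ in $\langle \emb{B}{M} \rangle$, we put
$$\kappa(\nu \circ \alpha) = \sum_i \lambda_i \kappa(\beta_i \circ \alpha) \quad (\alpha \in \emb{A}{B}), \qquad
\osc(\kappa,\nu) = \max_{\alpha,\alpha' \in \emb{A}{B}} \lvert \kappa(\nu \circ \alpha) - \kappa(\nu \circ \alpha') \rvert.$$
The set $\emb{A}{B}$ is finite; if it is empty, the oscillation is $0$.
\end{itemize}
\end{df}

\begin{df}
We say that $\Kl$ has the \textbf{metric convex Ramsey property} if, given $\A,\B \in \Kl$ and $\eps > 0$, some $\C \in \Kl$ satisfies the following: each coloring $\kappa$ of $\emb{A}{C}$ admits a measure $\nu \in \langle \emb{B}{C} \rangle$ with $\osc(\kappa,\nu) < \eps$.
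\end{df}

From Fraïssé theory, we only use the two properties that define the limit (see \cite{BY} or \cite[section 2]{MT}). First, the members of $\Kl$ are the finite structures that embed in $\K$, so we regard them as finite subsets of $\K$. Second, $\K$ is \emph{approximately ultrahomogeneous}: for each $\A \in \Kl$, the restrictions $g|_A$, for $g \in G$, are dense in $\emb{A}{K}$.

The group $G$ carries the topology of pointwise convergence. A basis of neighborhoods of the identity thus consists of the sets $\{u \in G : d(u(a),a) < r \text{ for all } a \in A\}$, where $\A \in \Kl$ and $0 < r \leqslant 1$.

The following colorings play the role of partitions into two pieces.

\begin{df}
For $S \subseteq \emb{A}{K}$ and $0 < r \leqslant 1$, let $\kappa_{S,r}$ be the coloring of $\emb{A}{K}$ given by
$$\kappa_{S,r}(\alpha) = \min\Big(r,\ \inf_{\sigma \in S} \rho_\A(\alpha,\sigma)\Big).$$
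\end{df}

\section{Minimal convex sets of measures}

Compact spaces are assumed to be Hausdorff and nonempty. For such a space $X$, let $P(X)$ be the convex set of Radon probability measures on $X$, which is compact in the weak* topology. For $f \in C(X,\R)$ and $\mu \in P(X)$, we write $f(\mu) = \int f \, d\mu$. If $G$ acts continuously on $X$, then pushing measures forward gives an action of $G$ on $P(X)$ by affine homeomorphisms. The group $G$ is \textbf{amenable} if the latter action always has a fixed point.

By compactness and Zorn's lemma, the family of nonempty closed convex $G$-invariant subsets of $P(X)$ has a minimal element.

\begin{lem}\label{halfspace}
Let $Q$ be such a minimal element, $f \in C(X,\R)$ and $t > \min_Q f$. There is a finite set $F \subseteq G$ such that every $\mu \in Q$ satisfies $f(h^{-1}\mu) < t$ for some $h \in F$.
\end{lem}

\begin{proof}
The set $\{\mu \in Q : f(h^{-1}\mu) \geqslant t \text{ for all } h \in G\}$ is closed, convex, invariant and different from $Q$, so it is empty. Hence the open sets $\{\mu : f(h^{-1}\mu) < t\}$ cover the compact set $Q$, and finitely many of them suffice.
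\end{proof}

\begin{intuition}
The set $F$ works for all points of $Q$, in particular for every convex combination of translates of a given point. So averaging never flattens $f$ along $F$, while the convex Ramsey property says that it should.
\end{intuition}

\section{The criterion for amenability}

We now prove theorem \ref{intro}, together with the refinement announced in the introduction.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item The group $G$ is amenable.
\item The class $\Kl$ has the metric convex Ramsey property.
\item For all $\A,\B \in \Kl$, $S \subseteq \emb{A}{K}$ and $0 < r \leqslant 1$, some $\nu \in \langle \emb{B}{K} \rangle$ satisfies $\osc(\kappa_{S,r},\nu) \leqslant r/2$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1) \Rightarrow (2)$] Fix $\A$, $\B$ and $\eps$. The colorings of $\emb{A}{K}$ form a compact space $Z$ under pointwise convergence. The group $G$ acts on $Z$ by $(g\kappa)(\alpha) = \kappa(g^{-1} \circ \alpha)$, and this action is continuous because
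$$\lvert (g\kappa)(\alpha) - (g_0\kappa_0)(\alpha) \rvert \leqslant \rho_\A(g^{-1} \circ \alpha, g_0^{-1} \circ \alpha) + \lvert (\kappa - \kappa_0)(g_0^{-1} \circ \alpha) \rvert.$$
We claim that the open sets $W_\nu = \{\kappa \in Z : \osc(\kappa,\nu) < \eps\}$, for $\nu \in \langle \emb{B}{K} \rangle$, cover $Z$.

Let $\kappa \in Z$, and let $\mu$ be an invariant probability measure on the closure of $G\kappa$. The map $\alpha \mapsto \int \chi(\alpha) \, d\mu(\chi)$ is $1$-Lipschitz and $G$-invariant on $\emb{A}{K}$, so it is constant by approximate ultrahomogeneity. Being an average, its restriction to the finite set $\emb{A}{B}$ lies in the closed convex hull of the restrictions of the colorings $g^{-1}\kappa$. Some convex combination $\sum_i \lambda_i \, g_i^{-1}\kappa$ is therefore at distance less than $\eps/2$ from a constant on $\emb{A}{B}$. Thus $\kappa \in W_\nu$ for $\nu = \sum_i \lambda_i \delta_{g_i|_B}$, as claimed.

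Choose a finite subcover $W_{\nu_1},\dots,W_{\nu_m}$, and let $\C$ be the union of the images of the finitely many embeddings in the supports of $\nu_1,\dots,\nu_m$. Any coloring $\kappa$ of $\emb{A}{C}$ extends to an element of $Z$ by McShane's formula
$$\alpha \mapsto \min\Big(1,\ \inf_{\gamma \in \emb{A}{C}} \big(\kappa(\gamma) + \rho_\A(\alpha,\gamma)\big)\Big).$$
This extension lies in some $W_{\nu_j}$. Then $\nu_j \in \langle \emb{B}{C} \rangle$ and $\osc(\kappa,\nu_j) < \eps$.

\medskip

$(2) \Rightarrow (3)$] Take $\C \subseteq \K$ as in the Ramsey property for $\eps = r/2$, and restrict $\kappa_{S,r}$ to $\emb{A}{C}$.

\medskip

$(3) \Rightarrow (1)$] Let $G$ act continuously on a compact space $X$, and let $Q$ be a minimal nonempty closed convex invariant subset of $P(X)$. It is enough to show that $Q$ is a single point. If it is not, some $f \in C(X,\R)$ is nonconstant on $Q$, and after an affine change we may assume that $f(Q) = [0,3]$. Lemma \ref{halfspace}, applied to $f$ and to $-f$, gives a finite set $F \subseteq G$ such that
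\begin{equation}\label{spread}
\text{for every } \mu \in Q, \text{ there are } h,h' \in F \text{ with } f(h^{-1}\mu) < \tfrac15 \text{ and } f(h'^{-1}\mu) > \tfrac{14}{5}.
\end{equation}

Since the action is continuous and $X$ is compact, there are $\A \in \Kl$ and $0 < r \leqslant 1$ such that $\lvert f(ux) - f(x) \rvert < 1$ for all $x \in X$ whenever $u \in G$ moves each point of $A$ by less than $r$. Fix $\mu_0 \in Q$ and define $\varphi : G \to [0,3]$ by $\varphi(g) = f(g^{-1}\mu_0)$. Taking $u = g'^{-1}g$ and integrating against $g^{-1}\mu_0$, we see that
\begin{equation}\label{uc}
\rho_\A(g|_A,g'|_A) < r \quad \Longrightarrow \quad \lvert \varphi(g) - \varphi(g') \rvert < 1.
\end{equation}

Put $S = \{g|_A : \varphi(g) \leqslant 1\}$ and $\kappa = \kappa_{S,r}$. Then $\kappa(g|_A)$ equals $0$ when $\varphi(g) \leqslant 1$ and, by \eqref{uc}, equals $r$ when $\varphi(g) \geqslant 2$. As $0 \leqslant \kappa \leqslant r$ and $0 \leqslant \varphi \leqslant 3$, it follows that
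\begin{equation}\label{sandwich}
r(\varphi(g) - 2) \leqslant \kappa(g|_A) \leqslant r\varphi(g) \quad \text{for all } g \in G.
\end{equation}

Now apply condition $(3)$ to $\kappa$ and $\B = \bigcup_{h \in F} h(\A)$. By approximate ultrahomogeneity, we can move each embedding in the support of the resulting measure by less than $r/20$ so that it becomes the restriction of an automorphism. Since $\kappa$ is $1$-Lipschitz, this yields $\nu = \sum_i \lambda_i \delta_{g_i|_B}$ with $\osc(\kappa,\nu) < r/2 + r/10 = 3r/5$.

The measure $\mu = \sum_i \lambda_i \, g_i^{-1}\mu_0$ belongs to $Q$. For $h \in F$, we have $h|_A \in \emb{A}{B}$ and $f(h^{-1}\mu) = \sum_i \lambda_i \varphi(g_ih)$, so averaging \eqref{sandwich} over the elements $g_ih$ gives
$$r\big(f(h^{-1}\mu) - 2\big) \leqslant \kappa(\nu \circ h|_A) \leqslant r f(h^{-1}\mu).$$
For $h$ and $h'$ as in \eqref{spread}, we get $\kappa(\nu \circ h|_A) < r/5$ and $\kappa(\nu \circ h'|_A) > 4r/5$. Hence $\osc(\kappa,\nu) > 3r/5$, a contradiction.
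\end{proof}

\begin{rmq}
When the metric of $\K$ only takes the values $0$ and $1$, the coloring $\kappa_{S,r}$ is $r$ times the indicator function of the complement of $S$. Condition $(3)$ then asks that every coloring with the two colors $0$ and $1$ have oscillation at most $1/2$ on some convex combination of copies of $\B$. This is the first condition of \cite[theorem 7.1]{Moo}.
\end{rmq}

The proof also gives Kaïchouh's intrinsic characterization of amenability (\cite[theorem 2]{Kai}), without having to represent the group as an automorphism group.

\begin{cor}
Let $H$ be a topological group with a compatible left-invariant metric $d$. Then $H$ is amenable if and only if, for each $1$-Lipschitz map $\kappa : (H,d) \to \I$, each finite $F \subseteq H$ and each $\eps > 0$, some convex combination $h \mapsto \sum_i \lambda_i \kappa(g_ih)$ of translates of $\kappa$ has oscillation less than $\eps$ on $F$.
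\end{cor}

\begin{proof}
In the proof of theorem \ref{main}, replace $G$ with $H$, the space $\emb{A}{K}$ with $(H,d)$ under left translations, $g|_A$ with $g$, and $\emb{A}{B}$ with $F$. The claim in $(1) \Rightarrow (2)$ is then the direct implication. Conversely, if $H$ is not amenable, the argument for $(3) \Rightarrow (1)$ produces $\kappa$, $F$ and $r$ for which the condition fails with $\eps = 3r/5$. Here $r$ is chosen so that $d(u,1) < r$ implies $\lvert f(ux) - f(x) \rvert < 1$ for all $x \in X$, and \eqref{uc} follows from the left invariance of $d$.
\end{proof}

\section{Concluding remarks}

The constant $1/2$ in condition $(3)$ may be replaced with any $\theta \in (0,1)$. Indeed, using $\delta$ and $3 - \delta$ in \eqref{spread} turns the final lower bound into $(1-2\delta)r$, which exceeds $\theta r$ for small $\delta$. The scale $r$, on the other hand, cannot be dropped: if $\K$ has diameter at most $1/2$, then every coloring has oscillation at most $1/2$, whatever the group.

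The inductions that we avoid do carry quantitative information. For finitely generated groups, Towsner used them to bound the F{\o}lner function by iterates of a Ramsey function (see \cite[section 3]{Moo}). Our argument rests on compactness and gives no such bound.

\end{document}
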